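\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofofclaim}{\par\noindent{\itshape Proof of Claim.}}{\hfill$\dashv$\par\medskip}

\newcommand{\arr}{\longrightarrow}
\newcommand{\narr}{\mathrel{\mspace{7mu}\not\mspace{-7mu}\longrightarrow}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Ordinal Partitions with Many Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

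\begin{abstract}
We prove in $\ZFC$ that $\omega_1^2\arr(\omega_1\omega,3,\dots,3)^2$ for every finite number of colours. This solves a problem going back to Baumgartner and Hajnal. The goal $\omega_1\omega$ can be raised to any ordinal below $\omega_1(\omega+1)$, and this bound is optimal. Under the continuum hypothesis we decide every relation $\omega_1^2\arr(\beta,n_1,\dots,n_k)^2$ with finite $n_i$, compute the Ramsey numbers $r(\omega_1\omega,n_1,\dots,n_k)$, and answer a question of Erd\H{o}s about finite $K_4$-free graphs.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which partition relations with one uncountable goal and finitely many finite goals hold for $\omega_1^2$ and the higher finite powers of $\omega_1$. Background on the partition calculus can be found in \cite{HL10, Ko25}.

For ordinals $\alpha,\beta$ and natural numbers $n_1,\dots,n_k$, the relation
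\[
\alpha\arr(\beta,n_1,\dots,n_k)^2
\]
says that every colouring $c:[\alpha]^2\to k+1$ has a set of order-type $\beta$ which is homogeneous for $0$, or, for some $i\ge1$, a set of size $n_i$ which is homogeneous for $i$. The least such $\alpha$ is the \emph{Ramsey number} $r(\beta,n_1,\dots,n_k)$. We write $(3)_k$ for a list of $k$ threes. For a graph $G$, the relation $\alpha\arr(\beta,G)^2$ says that every graph on $\alpha$ has an independent set of type $\beta$ or a subgraph, not necessarily induced, isomorphic to $G$.

Throughout, $\kappa$ is an infinite regular cardinal and $\lambda=\kappa^+$. Arithmetic is ordinal arithmetic, except in $2^\kappa$ and $\kappa^{<\kappa}$. The main case is $\kappa=\omega$, where the hypothesis $\kappa^{<\kappa}=\kappa$ holds automatically.

The following results are the closest to ours.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item\label{f:ER} (Erd\H{o}s and Rado \cite{ER67}) For all $m,n<\omega$ there is $l<\omega$ with $\omega_1l\arr(\omega_1m,n)^2$.
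\item\label{f:EH} (Erd\H{o}s and Hajnal \cite{EH70, EH71}) $\omega_1^2\arr(\omega_1\alpha,3)^2$ for all $\alpha<\omega_1$, while $\CH$ implies $\omega_1\omega\narr(\omega_1\omega,3)^2$.
\item\label{f:H} (Hajnal \cite{Ha71}) $\CH$ implies $\omega_1^2\narr(\omega_1^2,3)^2$.
\item\label{f:BH} (Baumgartner and Hajnal \cite{BH87}) $\omega_1^2\arr(\omega_1\omega,3,3)^2$, while $2^\kappa=\lambda$ implies $\lambda^2\narr(\lambda\kappa,4)^2$.
\item\label{f:B} (Baumgartner \cite{Ba89}) $\MA_{\aleph_1}$ implies $\omega_1\omega\arr(\omega_1\omega,n)^2$ for all $n<\omega$.
\item (Chen, Garti and Weinert \cite{CGW}) If $\mathfrak d_\kappa=\lambda$, or if $\mathfrak b_\kappa=\lambda$ and the stick principle holds at $\kappa$, then $\alpha\narr(\lambda\kappa,4)^2$ for all $\alpha<\lambda^2\kappa$.
\end{enumerate}
\end{fact}

Larson \cite{La98} and Chen, Garti and Weinert studied how much of $\CH$ the negative relations need. We approach the same boundary from the positive side. The theorem of Baumgartner and Hajnal left open whether $\omega_1^2\arr(\omega_1\omega,3,3,3)^2$ holds in $\ZFC$. For an arbitrary finite number of triangles this is Problem 1171 of \cite{Bl}. We solve it in Corollary \ref{cor:main}: if $\kappa^{<\kappa}=\kappa$, then
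\[
\lambda^2\arr(\lambda\kappa+\alpha,(3)_k)^2\qquad\text{for all }k<\omega\text{ and }\alpha<\lambda.
\]
The summand $\alpha$ cannot be replaced by $\lambda$, because $2^\kappa=\lambda$ implies $\lambda^2\narr(\lambda\kappa+\lambda,3,3)^2$ (Theorem \ref{thm:twotriangles}). So a second triangle lowers the attainable goal drastically, compared with Fact \ref{fact}\eqref{f:EH}, while further triangles cost nothing. These two results complete the list of relations $\omega_1^2\arr(\beta,n_1,\dots,n_k)^2$ which are provable in $\ZFC$ (Corollary \ref{cor:classification}).

For larger cliques the number of colours does matter. Let $n_1,\dots,n_k\ge3$ and $s=\sum_i(\lfloor n_i/2\rfloor-1)$. We show in Corollary \ref{cor:ramsey} that $\CH$ implies
\[
r(\omega_1\omega,n_1,\dots,n_k)=
\begin{cases}
\omega_1^{s+1}\omega&\text{if every $n_i$ is even,}\\
\omega_1^{s+2}&\text{otherwise.}
\end{cases}
\]
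The upper bounds are theorems of $\ZFC$. The related two-colour problem in which the infinite goal is a finite power of a cardinal was studied by Erd\H{o}s, Hajnal and Larson \cite{EHL93}.

Finally, Erd\H{o}s asked whether $\omega_1^2\arr(\omega_1\omega,G)^2$ for every finite graph $G$ without a $K_4$. In Section \ref{sec:erdos} we show that this is independent of $\ZFC$.

\section{Partition Relations with Many Triangles}\label{sec:positive}

Fix $1\le m<\omega$ and a colouring $c:[\lambda^{m+1}]^2\to k+1$, where $k<\omega$. For $1\le i\le k$ let $N_i(v)$ be the set of $w\ne v$ with $c(v,w)=i$.

The \emph{rows} are the intervals $R_\xi=[\lambda^m\xi,\lambda^m(\xi+1))$ for $\xi<\lambda$. A \emph{piece} is a subset of a row which has type $\lambda^m$. For $Z\subseteq\lambda^{m+1}$ let
\[
\supp(Z)=\{\xi<\lambda\mid Z\cap R_\xi\text{ is a piece}\}.
\]
We call $Z$ \emph{null} if $\supp(Z)$ is empty, and \emph{large} if $|\supp(Z)|=\lambda$. The standard relation $\lambda^m\arr(\lambda^m)^1_\kappa$ shows that the null sets, and also the sets which are not large, are closed under unions of size $\kappa$.

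A colour $i\ge1$ is \emph{negligible on $Z$} if $Z\cap N_i(w)$ is null for every $w\in Z$. It is then negligible on all subsets of $Z$.

\begin{lemma}\label{lem:free}
If every colour $i\ge1$ is negligible on $Z$, then $Z$ has a subset which is homogeneous for $0$ and has $\lambda$ points in $R_\xi$ for every $\xi\in\supp(Z)$.
\end{lemma}

\begin{proof}
Choose points of $Z$ in $\lambda$ steps, visiting each of these rows $\lambda$ times. At any step, the earlier points $w$ and the sets $Z\cap N_i(w)$ together form a null set. So the next point can be chosen outside it.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\kappa^{<\kappa}=\kappa$ and $\alpha<\lambda$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some set of type $\lambda\kappa+\alpha$ is homogeneous for $0$.
\item[(b)] There are $i\ge1$ and $v,w$ with $c(v,w)=i$ such that $N_i(v)\cap N_i(w)$ has type at least $\lambda^m$.
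\end{enumerate}
\end{theorem}

If (b) fails, one can dispose of a colour $i$ by passing to a set $N_i(v)$. This may leave only $\kappa$ rows, and by Fact \ref{fact}\eqref{f:EH} that can be too few to deal with even one more colour. We therefore begin by isolating a maximal set $L$ of colours which can be avoided in another way, by a covering property. Then we pass to neighbourhoods only as long as this property is retained. The maximality of $L$ will ensure that the two methods together account for every colour. Our covers resemble the $\omega$-covers of Gerlits and Nagy \cite{GN82}, and we attach ideals to elementary submodels in the manner of Baumgartner, Hajnal and Todor\v{c}evi\'c \cite{BHT93}.

\begin{proof}
Assume that (b) fails. Then each colour $i\ge1$ is negligible on each set $N_i(v)$. We may also assume that $\alpha\ge\kappa$.

\begin{claim}\label{cl:max}
Every nonempty family $\mathcal P$ of subsets of $\lambda^{m+1}$ has a member $Z$ such that, for each $i\ge1$, either $i$ is negligible on $Z$, or $Z\cap N_i(v)\notin\mathcal P$ for all $v<\lambda^{m+1}$. In particular, every piece contains a piece on which all colours $i\ge1$ are negligible.
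\end{claim}

\begin{proofofclaim}
Take $Z\in\mathcal P$ with the greatest number of negligible colours. On $Z\cap N_i(v)$ these colours are still negligible, and so is $i$. This gives the first statement. For the second, let $\mathcal P$ consist of the pieces inside the given one. For this family the second alternative implies the first.
\end{proofofclaim}

The next claim shows that it is enough to control the colours in one direction.

\begin{claim}\label{cl:oneway}
Let $\langle Y_\nu\mid\nu<\kappa\rangle$ be pieces in distinct rows. Suppose that $Y_\mu\cap N_i(w)$ is null whenever $\mu<\nu$, $w\in Y_\nu$ and $i\ge1$. Then $\bigcup_\nu Y_\nu$ has a subset of type $\lambda\kappa$ which is homogeneous for $0$.
\end{claim}

\begin{proofofclaim}
Apply Claim \ref{cl:max} to the family of subsets of $\bigcup_\nu Y_\nu$ whose support has size $\kappa$, and call the result $Z$. In either alternative, $|\supp(Z\cap N_i(w))|<\kappa$ for $w\in Z$. Hence for each $w\in Z$ there is $b(w)<\kappa$ such that $Z\cap Y_\nu\cap N_i(w)$ is null for all $\nu\ge b(w)$ and $i\ge1$.

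For each of the $\kappa$ many $\nu$ such that $Z\cap Y_\nu$ is a piece, choose a piece $Y'_\nu\subseteq Z\cap Y_\nu$ on which $b$ has a constant value $b_\nu$ and all colours $i\ge1$ are negligible. As $\kappa$ is regular, there is a set $S$ of $\kappa$ such indices with $b_\mu\le\nu$ for all $\mu<\nu$ in $S$. All colours $i\ge1$ are negligible on $\bigcup_{\nu\in S}Y'_\nu$, so Lemma \ref{lem:free} applies.
\end{proofofclaim}

For $L\subseteq\{1,\dots,k\}$ and a piece $Y$, let
\[
A_L(Y)=\{w<\lambda^{m+1}\mid Y\cap N_i(w)\text{ is null for every }i\in L\}.
\]
An \emph{$L$-cover} is a family $\mathcal Y$ of at most $\kappa$ pieces such that every $F\subseteq\lambda^{m+1}$ of size less than $\kappa$ is contained in $A_L(Y)$ for some $Y\in\mathcal Y$. For a large set $X$, let $\mathcal L(X)$ be the set of all $L$ for which there is an $L$-cover consisting of subsets of $X$. This set is finite, it is monotone in $X$, and it has $\emptyset$ as a member.

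Fix a large $X^*$ for which $|\mathcal L(X^*)|$ is least, and fix a maximal member $L$ of $\mathcal L(X^*)$. Then
\begin{equation}\label{eq:hereditary}
L\in\mathcal L(X)\quad\text{for every large }X\subseteq X^*.
\end{equation}

For a sufficiently large regular $\chi$, choose models $M_\eta\prec H(\chi)$ for $\eta<\kappa$, with $M_\eta\in M_{\eta'}$ whenever $\eta<\eta'$. Each $M_\eta$ is to have size $\kappa$, include $(\kappa+1)\cup\{c,X^*\}$, and be closed under sequences of length less than $\kappa$. This is possible because $\kappa^{<\kappa}=\kappa$. Pick $w_\eta\in X^*$ outside all non-large subsets of $\lambda^{m+1}$ which belong to $M_\eta$, and let
\[
\mathcal U_\eta=\{X\in M_\eta\mid w_\eta\in X\subseteq X^*\}.
\]
This family consists of large sets and is closed under intersections of fewer than $\kappa$ members.

Call $Z\subseteq X^*$ \emph{$\eta$-thick} if for every $X\in\mathcal U_\eta$ and every $F\subseteq\lambda^{m+1}$ of size less than $\kappa$ there is a piece $Y\in M_\eta$ such that
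\begin{equation}\label{eq:thick}
Y\subseteq X,\qquad F\subseteq A_L(Y),\qquad Y\cap Z\text{ is a piece}.
\end{equation}
Neither $Z$ nor $F$ is required to belong to $M_\eta$. Call $Z$ \emph{thick} if it is $\eta$-thick for $\kappa$ many $\eta$.

The set $X^*$ is thick. Indeed, if $X\in\mathcal U_\eta$, then by \eqref{eq:hereditary} and elementarity $M_\eta$ contains an $L$-cover consisting of subsets of $X$. This cover has size at most $\kappa$, so its members belong to $M_\eta$.

A union of fewer than $\kappa$ sets which are not $\eta$-thick is not $\eta$-thick. To see this, intersect the witnessing sets $X$ and take the union of the witnessing sets $F$. By the regularity of $\kappa$, a union of fewer than $\kappa$ sets which are not thick is not thick.

Let $Z$ be given by Claim \ref{cl:max} for the family of thick sets.

\begin{claim}\label{cl:key}
Every colour $i\ge1$ outside $L$ is negligible on $Z$.
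\end{claim}

\begin{proofofclaim}
Let $E$ be the set of colours $i\ge1$ which are not negligible on $Z$. Let $\mathcal Y$ consist of all pieces of the form $Y\cap Z$ with $Y\in\bigcup_\eta M_\eta$. We show that $\mathcal Y$ is an $(L\cup E)$-cover. The maximality of $L$ then gives $E\subseteq L$.

Clearly $|\mathcal Y|\le\kappa$. Let $F\subseteq\lambda^{m+1}$ have size less than $\kappa$. By the choice of $Z$, the set
\[
B=\bigcup\{Z\cap N_i(v)\mid v\in F,\ i\in E\}
\]
is not thick. So there is an $\eta$ such that $Z$ is $\eta$-thick and $B$ is not. Let $X$ and $F'$ witness the latter. Choose a piece $Y\in M_\eta$ with $Y\subseteq X$ and $F\cup F'\subseteq A_L(Y)$ such that $Y\cap Z$ is a piece. By the choice of $X$ and $F'$, the set $Y\cap B$ is null. Therefore $F\subseteq A_{L\cup E}(Y\cap Z)$.
\end{proofofclaim}

Fix $\eta<\eta'$ such that $Z$ is both $\eta$-thick and $\eta'$-thick. Write $M=M_\eta$ and $\delta=M\cap\lambda$. Then $\delta$ is an ordinal below $\lambda$, and every piece in $M$ lies below $\lambda^m\delta$. Since $X^*\setminus\lambda^m\delta\in\mathcal U_{\eta'}$, the set $Z\setminus\lambda^m\delta$ contains a piece. By Claim \ref{cl:max} and Lemma \ref{lem:free}, it contains a set $W$ of type $\lambda$ which is homogeneous for $0$.

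After deleting at most $\kappa$ points from $W$, we may assume that every set in $M$ which meets $W$ does so in $\lambda$ points. Hence there are successive bounded intervals $W_\gamma$ of $W$, for $\gamma<\alpha$, each of which meets every set in $M$ that meets $W$. Fix a bijection $\pi:\kappa\to\alpha$.

We choose points $t_\nu\in W_{\pi(\nu)}$ and pieces $Y_\nu\in M$ by recursion on $\nu<\kappa$, so that
\begin{equation}\label{eq:promise}
\{w_\eta\}\cup\{t_\mu\mid\mu\le\nu\}\subseteq A_L(Y_\nu).
\end{equation}
At step $\nu$ let $A=\bigcap_{\mu<\nu}A_L(Y_\mu)$, with $A=\lambda^{m+1}$ if $\nu=0$. Then $A\in M$. Also $A$ meets $W$, since it contains $t_0$ if $\nu>0$. Choose $t_\nu\in A\cap W_{\pi(\nu)}$. Let $X$ be $X^*\cap A$ with the rows of the earlier $Y_\mu$ removed. Then $X\in\mathcal U_\eta$, so \eqref{eq:thick} gives a piece $Y_\nu\in M$ inside $X$ which satisfies \eqref{eq:promise} and meets $Z$ in a piece.

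The set $T=\{t_\nu\mid\nu<\kappa\}$ has type $\alpha$. Let $\mu<\kappa$, and suppose that $w\in T$ or that $w\in Y_\nu\cap Z$ for some $\nu>\mu$. Then $w\in A_L(Y_\mu)\cap Z$. So $Y_\mu\cap Z\cap N_i(w)$ is null for every $i\ge1$: for $i\in L$ by the definition of $A_L$, and for $i\notin L$ by Claim \ref{cl:key}. It follows that the sets
\[
(Y_\nu\cap Z)\setminus\bigcup\{N_i(t)\mid t\in T,\ i\ge1\}\qquad(\nu<\kappa)
\]
are pieces which satisfy the hypothesis of Claim \ref{cl:oneway}. Let $H$ be the set provided by that claim. It lies below $T$, so $H\cup T$ witnesses (a).
\end{proof}

Alternative (b) yields a homogeneous triangle. Taking $m=1$ we obtain the main result.

\begin{corollary}\label{cor:main}
If $\kappa^{<\kappa}=\kappa$, then $\lambda^2\arr(\lambda\kappa+\alpha,(3)_k)^2$ for all $k<\omega$ and $\alpha<\lambda$. In particular, $\ZFC$ proves $\omega_1^2\arr(\omega_1\omega,(3)_k)^2$ for all $k<\omega$.
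\end{corollary}

\section{Partition Relations with Larger Cliques}\label{sec:cliques}

In this section $k\ge1$, the numbers $n_1,\dots,n_k$ are finite and at least $3$, and
\[
s=\sum_{i=1}^k\big(\lfloor n_i/2\rfloor-1\big).
\]

\begin{theorem}\label{thm:upper}
Suppose that $\kappa^{<\kappa}=\kappa$. Then $\lambda^{s+2}\arr(\lambda\kappa+\alpha,n_1,\dots,n_k)^2$ for all $\alpha<\lambda$. If every $n_i$ is even, then also $\lambda^{s+1}\kappa\arr(\lambda\kappa,n_1,\dots,n_k)^2$.
\end{theorem}

\begin{proof}
We prove the first statement by induction on $s$, allowing $n_i=2$ as well. Apply Theorem \ref{thm:main} with $m=s+1$. We may assume that (b) holds, for $i$, $v$ and $w$. If $n_i\le3$ we are done. Otherwise, replacing $n_i$ by $n_i-2$ lowers $s$ by one, so the induction hypothesis applies inside $N_i(v)\cap N_i(w)$. If it yields $n_i-2$ points homogeneous for $i$, add $v$ and $w$ to them.

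For the second statement, regard $Z=\lambda^{s+1}\kappa$ as the union of $\kappa$ rows, again with $m=s+1$. If all colours $i\ge1$ are negligible on $Z$, use Lemma \ref{lem:free}. Otherwise some $Z\cap N_i(v)$ with $v\in Z$ has type at least $\lambda^{s+1}$. Since $n_i$ is even, replacing it by $n_i-1$ lowers $s$ by one. Apply the first statement inside $Z\cap N_i(v)$, and add $v$ if necessary.
\end{proof}

The matching lower bounds extend the negative relations of Fact \ref{fact}\eqref{f:EH} and \eqref{f:BH}. As in \cite{EH71, Ha71, BH87}, we list the relevant sets of size $\kappa$ and join each vertex to one point from each suitable set listed before it.

\begin{theorem}\label{thm:lower}
Suppose that $2^\kappa=\lambda$. Then $\gamma\narr(\lambda\kappa,n_1,\dots,n_k)^2$ for all $\gamma<\lambda^{s+1}\kappa$. If some $n_i$ is odd, the same holds for all $\gamma<\lambda^{s+2}$.
\end{theorem}

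\begin{proof}
Let $V$ be the set of sequences $x=\langle x(0),\dots,x(s+1)\rangle$ of ordinals below $\lambda$ with $x(0)<\kappa$. The \emph{height} of $x$ is $h(x)=\max_jx(j)+1$. There are at most $\kappa$ vertices of each height. For $x\ne y$, let $\Delta(x,y)$ be the first coordinate at which they differ. Fix injections $e_\eta:\eta\to\kappa$ for $\eta<\lambda$.

A \emph{target} of level $j\le s$ is a set $T\subseteq V$ of size $\kappa$ with the following properties. Its members have a common initial segment of length $j$, called the \emph{root}, and the map $w\mapsto w(j)$ takes $\kappa$ values on $T$, each of them $\kappa$ times. List the targets as $\langle T_\nu\mid\nu<\lambda\rangle$. Say that $x$ \emph{faces} a target $T_\nu$ of level $j$ if $\nu<h(x)$, the sequence $x$ extends the root, and every $w\in T_\nu$ satisfies $x(j)<w(j)$ and $h(w)<h(x)$.

We define sets $D(x)$ by recursion on $h(x)$. Go through the targets faced by $x$ in at most $\kappa$ steps, choosing one point $w$ from each, and let $D(x)$ be the set of chosen points. If the current target has level $j$ and $P$ is the set of points already chosen for $x$, we demand the following for all $u\in P$.
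\begin{enumerate}
\item\label{c:new} $w(j)\ne u(j)$, and if $j=0$ then $w(0)>u(0)$.
\item\label{c:late} If $y\in P\cup\{x\}$ and $y(j),w(j)<h(u)$, then $e_{h(u)}(y(j))<e_{h(u)}(w(j))$.
\item\label{c:avoid} $w\notin D(u)$.
\end{enumerate}
Note that $j=\Delta(x,w)$.

Such a point exists. Since $|P|<\kappa$, conditions \eqref{c:new} and \eqref{c:late} exclude fewer than $\kappa$ values of $w(j)$. Fix a remaining value, and let $t$ be the root followed by it. No $u\in P$ extends $t$. So all members of $D(u)$ which extend $t$ first differ from $u$ at the same coordinate and have the same value there. By \eqref{c:new} for $u$, there is at most one of them. Hence \eqref{c:avoid} excludes fewer than $\kappa$ of the $\kappa$ points of the target which extend $t$.

Join each $x$ to the members of $D(x)$, and call $\Delta(x,w)$ the \emph{level} of the edge $\{x,w\}$. If $w\in D(x)$, then $w$ is lexicographically above $x$ and has smaller height. By \eqref{c:avoid},
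\begin{equation}\label{eq:before}
\text{if $z\in D(x)$ and $u\in D(x)\cap D(z)$, then $u$ was chosen for $x$ before $z$.}
\end{equation}

\begin{claim}\label{cl:overlap}
There are no $j\le s$, $z\in D(x)$ and distinct $u,v\in D(x)\cap D(z)$ such that $\Delta(x,z)=\Delta(z,u)=\Delta(z,v)=j$ and $u(j),v(j)<\min(h(u),h(v))$.
\end{claim}

\begin{proofofclaim}
By symmetry, suppose that $u$ was chosen for $z$ before $v$. We have $z(j)<v(j)<h(u)$, so \eqref{c:late} for $z$ gives $e_{h(u)}(z(j))<e_{h(u)}(v(j))$. By \eqref{eq:before}, both $u$ and $v$ were chosen for $x$ before $z$. So \eqref{c:late} for $x$ gives the opposite inequality.
\end{proofofclaim}

\begin{claim}\label{cl:clique}
Let $x_0,\dots,x_p$ be a clique in increasing lexicographic order, and let $j_a=\Delta(x_a,x_{a+1})$ for $a<p$. Among the $j_a$, each positive value occurs at most twice, and $0$ occurs at most once.
\end{claim}

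\begin{proofofclaim}
Let $a+1<p$. By \eqref{eq:before} and \eqref{c:new}, the points $x_{a+1}$ and $x_{a+2}$ differ at coordinate $j_a$, so $j_{a+1}\le j_a$. Moreover $j_a\ne0$, as otherwise $x_{a+1}(0)>x_{a+2}(0)$. Thus the sequence is non-increasing, and only its last term can be $0$. If $j_a=j_{a+1}=j_{a+2}=j$, then
\[
x_{a+2}(j)<x_{a+3}(j)<h(x_{a+3})<h(x_{a+2}),
\]
and $x_a,\dots,x_{a+3}$ contradict Claim \ref{cl:overlap}.
\end{proofofclaim}

For $0<\theta<\lambda$ let $V_\theta$ be the set of $x\in V$ with $x(0)$ in the range of $e_\theta$. Order it first by $e_\theta^{-1}(x(0))$ and then lexicographically. It has type $\lambda^{s+1}\theta$.

\begin{claim}\label{cl:edge}
Every $H\subseteq V_\theta$ of type $\lambda\kappa$ contains an edge. If $\theta<\kappa$, it contains an edge of positive level.
\end{claim}

\begin{proofofclaim}
Call a sequence of length at most $s+1$ \emph{heavy} if $\lambda$ members of $H$ extend it. For heavy $t$, let $H_t$ consist of the members of $H$ whose longest heavy initial segment is $t$. Grouping by the next coordinate shows that the type of $H_t$ is a sum, of length at most $\lambda$, of ordinals below $\lambda$. So $H_t$ has type at most $\lambda$.

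There are at least $\kappa$ heavy sequences. Otherwise, each of the $\kappa$ successive blocks of type $\lambda$ in $H$ would have $\lambda$ points in some $H_t$, and the same $t$ would occur for two blocks. This is impossible.

By regularity, some $r$ of length $j\le s$ has at least $\kappa$ heavy immediate extensions. If $\theta<\kappa$, then $j>0$. Let $\xi$ be least such that $r^\frown\langle\xi\rangle$ is heavy. Choose a target $T\subseteq H$ with root $r$ whose values at coordinate $j$ exceed $\xi$. Any $x\in H$ which extends $r^\frown\langle\xi\rangle$ and has sufficiently large height faces $T$. It is joined to a point of $T$ by an edge of level $j$.
\end{proofofclaim}

Distribute the levels $1,\dots,s$ among the colours, giving $\lfloor n_i/2\rfloor-1$ of them to colour $i$. If some $n_i$ is odd, give level $0$ to one such colour. Each edge of an assigned level receives the colour of its level, and all other pairs receive colour $0$.

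By Claim \ref{cl:clique}, a set homogeneous for $i\ge1$ has at most $2\lfloor n_i/2\rfloor-1$ points, or at most $2\lfloor n_i/2\rfloor$ points if $i$ received level $0$. In both cases it has fewer than $n_i$ points. By Claim \ref{cl:edge}, no subset of $V_\theta$ of type $\lambda\kappa$ is homogeneous for $0$, provided that $\theta<\kappa$ or some $n_i$ is odd. Every $\gamma$ in the statement is at most $\lambda^{s+1}\theta$ for such a $\theta$.
\end{proof}

\begin{corollary}\label{cor:ramsey}
Suppose that $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\lambda$. Then $r(\lambda\kappa,n_1,\dots,n_k)$ is $\lambda^{s+1}\kappa$ if every $n_i$ is even, and $\lambda^{s+2}$ otherwise.
\end{corollary}

\section{Partition Relations with a Longer Goal}

We now show that the infinite goal in Corollary \ref{cor:main} is best possible for every $k\ge2$.

\begin{theorem}\label{thm:twotriangles}
Suppose that $2^\kappa=\lambda$. Then $\lambda^2\narr(\lambda\kappa+\lambda,3,3)^2$.
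\end{theorem}

The last block of a set of type $\lambda\kappa+\lambda$ may concentrate on one row or be spread over $\lambda$ rows. So we need two kinds of targets. To handle both with the same two colours we use Todor\v{c}evi\'c's subadditive function.

\begin{fact}[{\cite{To87}, \cite[Section 9.1]{To07}}]\label{fact:rho}
There are values $\varrho(\xi,\eta)<\kappa$ for $\xi\le\eta<\lambda$, with $\varrho(\eta,\eta)=0$, such that $|\{\xi\le\eta\mid\varrho(\xi,\eta)\le\nu\}|<\kappa$ for all $\eta<\lambda$ and $\nu<\kappa$, and such that for $\xi\le\eta\le\zeta$,
\[
\varrho(\xi,\zeta)\le\max(\varrho(\xi,\eta),\varrho(\eta,\zeta))
\quad\text{and}\quad
\varrho(\xi,\eta)\le\max(\varrho(\xi,\zeta),\varrho(\eta,\zeta)).
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:twotriangles}]
The vertices are the pairs $x=\langle a_x,b_x\rangle$ with $a_x<b_x<\lambda$. In the lexicographic order they have type $\lambda^2$. We call $a_x$ the \emph{row} and $b_x$ the \emph{height} of $x$. For vertices $u,v$, let $d(u,v)$ be the largest value of $\varrho$ on pairs from $\{a_u,b_u,a_v,b_v\}$. With $b=\max(b_u,b_v)$, let
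\[
F(u,v)=\{\xi\le b\mid\varrho(\xi,b)\le d(u,v)\}.
\]
This set has size less than $\kappa$.

\begin{claim}\label{cl:F}\leavevmode
\begin{enumerate}
\item[(a)] If $\xi,a_z\le b_u$ and $\varrho(\xi,b_u)\le\varrho(a_z,b_u)$, then $\xi\in F(u,z)$.
\item[(b)] If $b_u,b_v\le b_z$, then $F(u,v)\subseteq F(u,z)\cup F(v,z)$.
\end{enumerate}
\end{claim}

\begin{proofofclaim}
(a) With $b=\max(b_u,b_z)$ we have $\varrho(\xi,b)\le\max(\varrho(\xi,b_u),\varrho(b_u,b))\le d(u,z)$.

(b) Let $\nu=\max(d(u,z),d(v,z))$. The right-hand side equals $\{\xi\le b_z\mid\varrho(\xi,b_z)\le\nu\}$. This set contains the coordinates of $u$ and $v$, so $d(u,v)\le\nu$ by the second inequality of Fact \ref{fact:rho}. The first inequality, with $\max(b_u,b_v)$ as the middle ordinal, now gives the inclusion.
\end{proofofclaim}

A \emph{target of the first kind} is a set which meets exactly $\kappa$ rows, each in $\kappa$ points. A \emph{target of the second kind} is a set of $\kappa$ vertices $z$ whose intervals $[a_z,b_z]$ are pairwise disjoint. List all targets as $\langle T_\nu\mid\nu<\lambda\rangle$. Say that $x$ \emph{faces} $T_\nu$ if $\nu<b_x$ and $a_x<b_z<b_x$ for all $z\in T_\nu$. For targets of the first kind we require in addition that $a_z<a_x$ for all $z\in T_\nu$.

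Well-order the vertices in type $\lambda$, with smaller heights first. Along this order we define disjoint sets $D_1(x)$ and $D_2(x)$, with union $D(x)$, such that:
\begin{enumerate}
\item[(i)] $D(x)$ has size at most $\kappa$ and at most one point in each row, and $a_x<b_u<b_x$ for all $u\in D(x)$;
\item[(ii)] $a_x\in F(u,v)$ whenever $u\in D_1(x)$ and $v\in D_2(x)$;
\item[(iii)] $|D(x)\cap D(y)|<\kappa$ for all earlier $y$;
\item[(iv)] $D_i(x)\cap D_i(z)=\emptyset$ whenever $z\in D_i(x)$.
\end{enumerate}

At stage $x$, list the earlier vertices as $y_0,y_1,\dots$ in type at most $\kappa$. Go through the targets faced by $x$ in at most $\kappa$ steps. At step $\mu$ let $T$ be the current target, let $P$ be the set of points already put into $D(x)$, and let
\[
T'=T\setminus\Big(\bigcup_{u\in P}D(u)\cup\bigcup_{\nu<\mu}D(y_\nu)\Big).
\]
If $T'$ meets fewer than $\kappa$ rows, skip this step. By (i), this never happens for a target of the first kind. Otherwise choose $z\in T'$ such that for all $u,v\in P$:
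\begin{enumerate}
\item $a_z\ne a_u$ and $a_z\notin F(u,v)$;
\item if $a_z\le b_u$, then $\varrho(a_x,b_u)\le\varrho(a_z,b_u)$;
\item if $T$ is of the second kind, then $b_u\notin[a_z,b_z]$.
\end{enumerate}
These demands exclude fewer than $\kappa$ rows. By (2) and Claim \ref{cl:F}(a),
\begin{equation}\label{eq:close}
a_x\in F(u,z)\quad\text{for every $u\in P$ with $a_z\le b_u$.}
\end{equation}
It remains to choose the $i$ for which $z$ goes into $D_i(x)$.

Suppose that $T$ is of the first kind. Then $a_z<a_x<b_u$ for all $u\in P$, so by \eqref{eq:close} either choice preserves (ii). By (1), and by (ii) for $z$, the set $P$ cannot meet both $D_1(z)$ and $D_2(z)$. Choose $i$ with $P\cap D_i(z)=\emptyset$.

Suppose that $T$ is of the second kind. By (3), and by (i) for $z$, we have $P\cap D(z)=\emptyset$. Let $P'=\{u\in P\mid a_x\notin F(u,z)\}$. By \eqref{eq:close}, all members of $P'$ have height below $b_z$. So Claim \ref{cl:F}(b) and (ii) show that $P'$ cannot meet both $D_1(x)$ and $D_2(x)$. Choose $i$ with $P'\subseteq D_i(x)$. This preserves (ii).

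In both cases $D_i(z)$ contains no point chosen for $x$ before $z$, and the points chosen later avoid $D(z)$. Thus (iv) holds. Conditions (i) and (iii) are immediate from the construction.

Give $\{x,z\}$ colour $i$ if $z\in D_i(x)$, and give all remaining pairs colour $0$. By (i) and (iv) there is no triangle of colour $1$ or $2$.

Let $H$ have type $\lambda\kappa+\lambda$, and split it into $\kappa+1$ successive blocks of type $\lambda$. Each of the first $\kappa$ blocks is bounded, so it has $\lambda$ points in a single row. These rows are distinct. Let $B$ be the last block.

First suppose that $B$ has $\lambda$ points in a row $a$. This row lies above the $\kappa$ rows just found. So there is a target $T\subseteq H$ of the first kind with $a_z<a<b_z$ for all $z\in T$. Any $x\in B$ in row $a$ of sufficiently large height faces $T$. Then $D(x)$ meets $T$, and $H$ is not homogeneous for $0$.

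Otherwise $B$ meets $\lambda$ rows. It then contains a set $W$ of $\lambda$ vertices with pairwise disjoint intervals. We use a familiar argument about almost disjoint sets; compare \cite{Ha60} and the proof of \cite[Theorem 3.1]{CGW}.

\begin{claim}
There is $T\subseteq W$ of size $\kappa$ such that $T\setminus\bigcup_{y\in Q}D(y)$ has size $\kappa$ for every set $Q$ of fewer than $\kappa$ vertices.
\end{claim}

\begin{proofofclaim}
Let $C=\{y\mid|D(y)\cap W|=\kappa\}$. If $|C|<\kappa$, take any $\kappa$ points of $W\setminus\bigcup_{y\in C}D(y)$. Every $D(y)$ contains fewer than $\kappa$ of them. Otherwise take $C'\subseteq C$ of size $\kappa$ and let $T=W\cap\bigcup_{y\in C'}D(y)$. Given $Q$, pick $y'\in C'\setminus Q$. By (iii), fewer than $\kappa$ points of $D(y')\cap W$ are removed.
\end{proofofclaim}

This $T$ is a target of the second kind which is never skipped. Any $x$ of sufficiently large height in the first block of $H$ faces it. So again $H$ is not homogeneous for $0$.
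\end{proof}

\begin{corollary}\label{cor:classification}
Let $1\le k<\omega$ and $3\le n_1,\dots,n_k<\omega$. The relation $\omega_1^2\arr(\beta,n_1,\dots,n_k)^2$ holds in each of the following cases.
\begin{enumerate}
\item $\beta<\omega_1\omega$.
\item $\beta<\omega_1(\omega+1)$ and $n_1=\dots=n_k=3$.
\item $\beta<\omega_1^2$, $k=1$ and $n_1=3$.
\end{enumerate}
Under $\CH$ it fails in all other cases.
\end{corollary}

\begin{proof}
Case (1) follows from Fact \ref{fact}\eqref{f:ER} and the finite Ramsey theorem. Case (2) is Corollary \ref{cor:main}, and case (3) is Fact \ref{fact}\eqref{f:EH}. In any other case, either $\beta\ge\omega_1\omega$ and some $n_i\ge4$, or $\beta\ge\omega_1(\omega+1)$ and $k\ge2$, or $\beta\ge\omega_1^2$. Apply Fact \ref{fact}\eqref{f:BH}, Theorem \ref{thm:twotriangles} or Fact \ref{fact}\eqref{f:H}, respectively.
\end{proof}

\section{Finite Graphs and a Question of Erd\H{o}s}\label{sec:erdos}

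Baumgartner and Hajnal used Fact \ref{fact}\eqref{f:BH} to reprove Folkman's theorem \cite{Fo70} that some finite $K_4$-free graph is not a union of two triangle-free graphs. Their argument now works for any finite number of colours. Under $\CH$, take a graph witnessing $\omega_1^2\narr(\omega_1\omega,4)^2$. By Corollary \ref{cor:main} it is not a union of $k$ triangle-free graphs, and by compactness the same holds for one of its finite subgraphs. The conclusion is arithmetical, so $\CH$ can be dropped. This recovers the triangle case of a theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR76}.

Erd\H{o}s asked whether $\omega_1^2\arr(\omega_1\omega,G)^2$ for every graph $G$ of size at most $\aleph_1$ which contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$, and in particular for every finite $K_4$-free $G$; see \cite{Er87} and \cite[Problem 597]{Bl}. By the theorem just mentioned, a positive answer for finite graphs would imply $\omega_1^2\arr(\omega_1\omega,(3)_k)^2$ for all $k$. However, this stronger statement is not provable.

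\begin{theorem}\label{thm:erdos}
There is a finite $K_4$-free graph $G$ such that $\lambda^2\narr(\lambda\kappa,G)^2$ whenever $2^\kappa=\lambda$.
\end{theorem}

\begin{proof}
Let $K$ be the ordered graph on $1<2<3<4<5$ with edges
\[
12,\ 13,\ 15,\ 23,\ 25,\ 34,\ 45.
\]
It arises from $K_4$ by subdividing one edge, so it is $K_4$-free.

Consider the graph from the proof of Theorem \ref{thm:lower} for $s=1$, restricted to $V_1$. Its vertex set has lexicographic type $\lambda^2$, and all its edges have level $1$. By Claim \ref{cl:edge} it has no independent set of type $\lambda\kappa$. Suppose that $x_1<\dots<x_5$ were an order-preserving copy of $K$. Then $x_2\in D(x_1)$ and $x_3,x_5\in D(x_1)\cap D(x_2)$. The path through $x_4$ gives
\[
x_3(1)<x_5(1)<h(x_5)<h(x_3),
\]
contradicting Claim \ref{cl:overlap}.

It therefore suffices to find a finite $K_4$-free $G$ which contains an order-preserving copy of $K$ under every linear ordering of its vertices. Such graphs were constructed by Ne\v{s}et\v{r}il and R\"odl \cite{NR78}, and we recall their argument. For some $\varepsilon>0$ and all large $n$ there is a $5$-uniform hypergraph on $n$ vertices with at least $n^{1+\varepsilon}$ hyperedges and no cycle of length $2$ or $3$. Place a random copy of $K$ on each hyperedge, independently. A $K_4$ in the resulting graph would lie within one hyperedge, so there is none. For a fixed ordering, the probability that none of these copies is order-preserving is at most $(119/120)^{n^{1+\varepsilon}}$. For large $n$ this is less than $1/n!$, so some placement works for all orderings.
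\end{proof}

Together with Fact \ref{fact}\eqref{f:B} this gives the following.

\begin{corollary}
The statement that $\omega_1^2\arr(\omega_1\omega,G)^2$ for every finite $K_4$-free graph $G$ is independent of $\ZFC$.
\end{corollary}

For infinite graphs there is a simple counterexample in $\ZFC$.

\begin{proposition}
There is a countable graph $S$ containing neither a triangle nor $K_{\aleph_0,\aleph_0}$ such that $\omega_1^2\narr(\omega_1+1,S)^2$.
\end{proposition}

\begin{proof}
Let $S$ be the shift graph, in which $\langle l,m\rangle$ is joined to $\langle m,n\rangle$ for $l<m<n<\omega$. It is triangle-free. Vertices with infinitely many common neighbours have the same second entry, and only finitely many vertices have a given second entry. So $S$ contains no $K_{\aleph_0,\aleph_0}$.

On $\omega_1\times\omega_1$, join $\langle a,b\rangle$ to $\langle a',b'\rangle$ if $a<a'$ and $b>b'$. A set of lexicographic type $\omega_1+1$ has uncountably many points in one row and a point in a later row, so it contains an edge. Suppose that $f$ embeds $S$ into this graph. For all $l<m<n$, one of the two coordinates decreases from $f(l,m)$ to $f(m,n)$. By Ramsey's theorem it is the same coordinate for all triples from some infinite set. This yields an infinite descending sequence of ordinals.
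\end{proof}

\section{Questions}

Our negative relations for finite goals use $2^\kappa=\lambda$ to list the targets. The results of \cite{La98, CGW} suggest that a cardinal characteristic may be enough.

\begin{question}
Does $\mathfrak d=\aleph_1$ suffice for the case $\kappa=\omega$ of Theorems \ref{thm:lower}, \ref{thm:twotriangles} and \ref{thm:erdos}? Does the stick principle?
\end{question}

The proof of Theorem \ref{thm:main} needs models closed under short sequences, and it uses the finiteness of $k$ in choosing $X^*$, $L$ and $Z$.

\begin{question}
Does $\ZFC$ prove $\omega_2^2\arr(\omega_2\omega_1,(3)_k)^2$ for all $k<\omega$? Does $\CH$ imply this relation for countably many colours?
\end{question}

Theorem \ref{thm:twotriangles} shows that the formula of Corollary \ref{cor:ramsey} changes for longer goals.

\begin{question}
Assuming $\CH$, what is $r(\beta,n_1,\dots,n_k)$ for $\omega_1(\omega+1)\le\beta<\omega_1^2$?
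\end{question}

In view of Theorem \ref{thm:erdos}, the question of Erd\H{o}s becomes a classification problem.

\begin{question}
For which finite graphs $G$ does $\ZFC$ prove $\omega_1^2\arr(\omega_1\omega,G)^2$?
\end{question}

\end{document}
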